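# Cells and equations for partial flag manifolds over a semifield

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be the simply connected Kac–Moody group over $\mathbf C$, with a pinning, attached to a symmetric generalized Cartan matrix indexed by a finite set $I$. Its Weyl group $W$ has generators $s_i$ ($i\in I$), length function $w\mapsto|w|$ and Bruhat order $\le$. For $J\subset I$ put $W^J=\{w\in W;\ ws_j>w\text{ for all }j\in J\}$. Let $K$ be a semifield, that is, a multiplicative abelian group with a commutative and associative addition over which multiplication distributes. Examples are $\mathbf R_{>0}$, the tropical semifield $\mathbf Z$, and $\{1\}$.

There are two approaches to the flag manifold of $G$ over $K$. The first is by base change. For $G$ of finite type, Lusztig [L20a] defined $\mathcal B(\mathbf Z)$ as the image of a flag manifold over a semifield of rational functions, and decomposed it into cells $\mathbf Z^{|w|-|v|}$. Bao and He [BH] extended this to all semifields and to Kac–Moody groups. In both papers every point comes, by definition, from a semifield contained in a field.

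The second approach is by equations, and it includes partial flags. In [L20b] Lusztig defined $\mathcal P^J(K)$ as the set of *all* solutions over $K$, up to scaling, of the multiplication table of the dual canonical basis (see 1.3). He expected that $\mathcal P^\emptyset(\mathbf Z)=\mathcal B(\mathbf Z)$ [L20b, 0.2], and that $\mathcal P^\emptyset(K)$ is a union of cells $K^{|w|-|v|}$ indexed by the pairs $v\le w$ [L20b, 1.8]. Bao and He noted that the two definitions agree when $K$ lies in a field, and asked whether they always agree [BH, 1.3]. To our knowledge these questions have remained open. We answer them affirmatively, and we obtain the cell decomposition for every $J$.

**Theorem 0.2.** *For any $J\subset I$ and any semifield $K$, there is a canonical decomposition*
$$\mathcal P^J(K)=\bigsqcup_{w\in W^J,\ v\le w}\mathcal P^J_{v,w}(K).$$
*Each reduced expression of $w$ determines a bijection $K^{|w|-|v|}\to\mathcal P^J_{v,w}(K)$. This bijection is given by polynomials with coefficients in $\mathbf N$, and its inverse by Laurent monomials in the canonical basis coordinates. These formulas do not depend on $K$.*

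For full flags, very few coordinates are needed. Let ${}^\lambda P(K)$ be the projective space over $K$ on the canonical basis of the simple module of highest weight $\lambda$.

**Theorem 0.3.** *A point of $\mathcal P^\emptyset(K)$ is determined by its extremal weight coordinates in the fundamental representations. For every regular dominant $\lambda$, the map $\mathcal P^\emptyset(K)\to{}^\lambda P(K)$ is a bijection onto the flag manifold of [BH]. In finite type it identifies $\mathcal P^\emptyset(\mathbf Z)$ with $\mathcal B(\mathbf Z)$.*

In finite type, finitely many equations suffice. Let $n_0$ be the largest coefficient of a simple root in a root. It is $1,2,3,4,6$ in types $A,D,E_6,E_7,E_8$ respectively.

**Theorem 0.4.** *Let $G$ be of finite type, $J\ne I$, and $\lambda=\sum_{i\notin J}\lambda_i\omega_i$ with all $\lambda_i\ge1$. Assume that $J=\emptyset$ or that all $\lambda_i\ge n_0$. Then $\mathcal P^J(K)\to{}^\lambda P(K)$ is injective. Its image is the solution set of a finite system of homogeneous equations $E=E'$, where $E,E'$ have coefficients in $\mathbf N$. The same system works for all $K$.*

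**0.5.** Over $\mathbf R_{>0}$ and in finite type, the cells are due to Rietsch [R99], [R06], and their parametrization to Marsh and Rietsch [MR]. Their description inside one representation is due to Lusztig [L94, 8.17], [L98, 3.4]. For the open cell in finite type, the first assertion of Theorem 0.3 goes back to Berenstein and Zelevinsky [BZ]. In type $A$, real and tropical results with explicit quadratic equations are proved in [Bo], [BEW] for flags with consecutive dimensions. Our finite system is not explicit, and we do not show that it can be taken quadratic.

Our proof uses the chamber ansatz of [MR] together with Kashiwara's theorem on Demazure modules, a combination used in [BH] for semifields contained in a field. The additional step is 2.1: any solution over any semifield comes from a solution over a semifield of units in a commutative ring. The chamber ansatz can then be carried out over that ring.

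Theorems 0.2, 0.3, 0.4 are proved in §3, §4, §5. In §6 we extend Theorem 0.2 by folding.

## Contents

1. Definition of $\mathcal P^J(K)$.
2. Preparatory results.
3. The cells.
4. Extremal coordinates.
5. Equations in one representation.
6. The non-symmetric case.

## 1. Definition of $\mathcal P^J(K)$

**1.1.** Let $X$ be the free abelian group on symbols $\omega_i,\alpha_i$ ($i\in I$). Define a pairing of $\sum\mathbf Z\alpha_i$ with $X$ by letting $\langle\alpha_i,\omega_j\rangle=\delta_{ij}$ and letting $(\langle\alpha_i,\alpha_j\rangle)$ be the Cartan matrix. The group $W$ acts by $s_i\nu=\nu-\langle\alpha_i,\nu\rangle\alpha_i$ and preserves the pairing. Write $\nu\le\nu'$ if $\nu'-\nu\in\sum\mathbf N\alpha_i$. Put
$$X^+=\sum_{i\in I}\mathbf N\omega_i,\qquad X_J=\sum_{i\notin J}\mathbf N\omega_i,\qquad X_J^{++}=\sum_{i\notin J}\mathbf Z_{>0}\,\omega_i,\qquad\rho=\sum_{i\in I}\omega_i.$$

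The pinning provides subgroups $T,U^+,U^-$, root homomorphisms $x_i,y_i$, and coroots $\alpha_i^\vee$. An element $\nu\in X$ gives the character $\alpha_i^\vee(t)\mapsto t^{\langle\alpha_i,\nu\rangle}$ of $T$. Put $\dot s_i=y_i(1)x_i(-1)y_i(1)$, and define $\dot w$ by means of any reduced expression of $w$. A computation in $SL_2$ gives

(a) $\quad y_i(t)=x_i(t^{-1})\,\dot s_i\,\alpha_i^\vee(t)\,x_i(t^{-1}),\qquad\dot s_i^2=\alpha_i^\vee(-1)$.

We have $U^+=x_i(\mathbf C)U^i$, where $U^i=U^+\cap\dot s_iU^+\dot s_i^{-1}$ is normalized by $x_i(\mathbf C)$ and $y_i(\mathbf C)$. For this and the Bruhat decomposition see [PK], [Ku].

From now on $\mathcal M$ denotes either $X_J$ or $\mathbf N\lambda_0$ with $\lambda_0\in X_J^{++}$. The second choice is needed only in §5.

**1.2.** For $\lambda\in X^+$ let $V_\lambda$ be the simple module of highest weight $\lambda$. It is graded by weights in $\lambda-\sum\mathbf N\alpha_i\subset X$. Let $\beta_\lambda$ be its canonical basis and $b_\lambda\in\beta_\lambda$ the highest weight vector. We write $b^*(\eta)$ for the coefficient of $b\in\beta_\lambda$ in $\eta\in V_\lambda$.

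Let $\Gamma:V_{\lambda+\mu}\to V_\lambda\otimes V_\mu$ be the $G$-map with $b_{\lambda+\mu}\mapsto b_\lambda\otimes b_\mu$. Let $e_i,f_i$ be the Chevalley generators, and let $\mathbf U^+$ be the subalgebra of the enveloping algebra generated by the $e_i$. We shall use four known results.

(a) *The divided powers $e_i^{(n)},f_i^{(n)}$ and the maps $\Gamma$ have matrices with entries in $\mathbf N$ in the canonical bases.*

See [L93, 14.4.13, 22.1.7] and [L20b, 1.3, 1.4].

(b) *The vector $b_{w\lambda}:=\dot wb_\lambda$ belongs to $\beta_\lambda$ and spans the weight space of weight $w\lambda$.*

See [L93, 28.1.4]. These basis vectors, and the corresponding coordinates, are called *extremal*.

(c) *The subspace $\mathbf U^+b_{w\lambda}$ is spanned by a subset of $\beta_\lambda$. For $b\in\beta_\lambda$, the linear form $u\mapsto b^*(ub_{w\lambda})$ on $\mathbf U^+$ is either zero or an element of the dual canonical basis.*

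See [K93, §3 and Proposition 4.1] and [K94, §8.2].

(d) *Let $\eta_\lambda\in V_\lambda-0$ ($\lambda\in\mathcal M$) satisfy $\Gamma(\eta_{\lambda+\mu})=\eta_\lambda\otimes\eta_\mu$. Then there exist $w\in W^J$ and $n\in U^+$ such that $\eta_\lambda\in\mathbf C^*nb_{w\lambda}$ for all $\lambda\in\mathcal M$.*

This is the theorem of Kostant and Peterson–Kac [PK] on the orbit of a highest weight line, combined with the Bruhat decomposition. For $\mathcal M=X_J$ see [L20b, 1.2].

**1.3.** For $b\in\beta_\lambda$ we also regard $b^*$ as the function $g\mapsto b^*(gb_\lambda)$ on $G$. These functions are linearly independent, and

(a) $\quad b_1^*b_2^*=\sum_b e_{b,b_1,b_2}\,b^*$,

where $e_{b,b_1,b_2}\in\mathbf N$ is the coefficient of $b_1\otimes b_2$ in $\Gamma(b)$. The sum is finite because weight spaces are finite dimensional. In particular $b_{w\lambda}^*b_{w\mu}^*=b^*_{w(\lambda+\mu)}$. Let $R$ be the $\mathbf Q$-span, and $R_+$ the $\mathbf N$-span, of the $b^*$ with $b\in\beta_\lambda$, $\lambda\in\mathcal M$.

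Let $K^!=K\sqcup\{\circ\}$ be the semiring obtained by adjoining a zero element $\circ$. Homomorphisms of semirings are required to preserve zero and one. Consider the homomorphisms $\chi:R_+\to K^!$ such that, for each $\lambda\in\mathcal M$, the *support* $\{b\in\beta_\lambda;\ \chi(b^*)\ne\circ\}$ is finite and nonempty. An element $z\in\operatorname{Hom}(\mathcal M,K)$ acts on these by multiplying $\chi(b^*)$ by $z(\lambda)$ for $b\in\beta_\lambda$. Let $\mathcal P_{\mathcal M}(K)$ be the set of orbits, and put
$$\mathcal P^J(K)=\mathcal P_{X_J}(K).$$
This is the set defined in [L20b, 1.5], since the equations imposed there are exactly (a).

Let ${}^\lambda P(K)$ be the set of families $(\xi_b)_{b\in\beta_\lambda}$ in $K^!$ with finite nonempty support, modulo $K$. The maps in Theorems 0.3 and 0.4 are given by $\xi_b=\chi(b^*)$.

## 2. Preparatory results

**2.1.** Let $A$ be a commutative $\mathbf Q$-algebra, spanned by a subsemiring $S$. Let $\chi:S\to K^!$ be a homomorphism. Put $S_0=\chi^{-1}(\circ)$ and $\Sigma=S\setminus S_0$. The $\mathbf Q$-span $\mathfrak a$ of $S_0$ is an ideal of $A$, and $\Sigma$ is closed under sums and products. Let
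$$\pi:A\to\Lambda:=\Sigma^{-1}(A/\mathfrak a),\qquad L=\{\pi(f)/\pi(h);\ f,h\in\Sigma\}.$$
We show:

(a) *The ring $\Lambda$ is nonzero, and $L$ is a subgroup of $\Lambda^\times$ closed under addition. There is a homomorphism $r:L\cup\{0\}\to K^!$ with $r(L)\subset K$ and $r\pi=\chi$ on $S$.*

Suppose that $f,f'\in S$ and $\pi(f)=\pi(f')$. Then $h(f-f')\in\mathfrak a$ for some $h\in\Sigma$. Clearing denominators and moving negative terms to the other side, we get
$$Nhf+n=Nhf'+n'$$
with $N\in\mathbf Z_{>0}$ and $n,n'\in S_0$. Apply $\chi$ and divide by $\chi(Nh)\in K$. This gives $\chi(f)=\chi(f')$.

In particular $\pi(1)\ne\pi(0)$. It also follows that $r(\pi(f)/\pi(h))=\chi(f)/\chi(h)$ is well defined. Put $r(0)=\circ$. The remaining assertions follow from the rules for adding and multiplying fractions.

Since $0$ is not a unit of $\Lambda$, we also have

(b) $\quad-1\notin L\cup\{0\}$.

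**2.2.** In the rest of this section we fix a reduced expression $w=s_{i_1}\cdots s_{i_m}$ and put $w_k=s_{i_1}\cdots s_{i_k}$.

For a sequence $q=(q_1,\dots,q_k)$ with $k\le m$ and $q_l\in\{1,s_{i_l}\}$, put $v_l=q_1\cdots q_l$. Call $q$ *positive* if $v_{l-1}s_{i_l}>v_{l-1}$ for all $l\le k$. Initial and final segments of a positive sequence are positive for the corresponding subwords. By [MR, Lemma 3.5], which holds in any Coxeter group, $q\mapsto v_m$ is a bijection from the positive sequences of length $m$ onto $\{v;\ v\le w\}$. The inverse is computed from right to left: $q_l=s_{i_l}$ exactly when $v_ls_{i_l}<v_l$.

Let $q$ be positive and $D=\{l;\ q_l=1\}$. For $t\in(\mathbf C^*)^D$ put
$$g_l=\begin{cases}y_{i_l}(t_l)&l\in D,\\ \dot s_{i_l}&l\notin D,\end{cases}\qquad\sigma_k(t)=g_1\cdots g_k,\qquad P_{k,b}(t)=b^*(\sigma_k(t)b_\mu),$$
where $\mu\in X^+$ and $b\in\beta_\mu$. Since all the roots $v_{l-1}\alpha_{i_l}$ are positive, we have

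(a) $\quad\sigma_k(t)\in U^-\dot v_k$.

Thus $\sigma_k(t)$ sends a weight vector $\eta$ to $\dot v_k\eta$ plus terms of lower weight.

**2.3.** The next statement is known ([MR, §11], [L20a, 3.3, 3.4], [BH]). We include a proof.

(a) *$P_{k,b}$ is a polynomial in $t$ with coefficients in $\mathbf N$. For fixed $\mu$ it is zero for all but finitely many $b\in\beta_\mu$.*

Suppose first that $q_1=s_i$, where $i=i_1$. We claim that $(g_2\cdots g_l)^{-1}x_i(a)g_2\cdots g_l\in U^+$ for $1\le l\le k$ and $a\in\mathbf C$. This is clear for $l=1$.

For $l>1$ put $g=g_2\cdots g_{l-1}$, $u=q_2\cdots q_{l-1}$, $j=i_l$, $\omega=\omega_j$. By induction $g^{-1}x_i(a)g\in x_j(c)U^j$ for some $c$. Since $U^j$ fixes $f_jb_\omega=\dot s_jb_\omega$, we get
$$x_i(a)\,gf_jb_\omega=gf_jb_\omega+c\,gb_\omega.$$
The weights of $gf_jb_\omega$ are $\le u\omega-u\alpha_j$. Here $u\alpha_j$ is a positive root, and it differs from $\alpha_i$ because $s_iu\alpha_j>0$. Hence the weight $u\omega$ occurs neither in $gf_jb_\omega$ nor in $x_i(a)gf_jb_\omega$. It does occur in $gb_\omega$, so $c=0$. As $g_l$ normalizes $U^j$, the claim follows.

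Apply the claim to the final segments of $q$. We see that, for $l\notin D$, every weight component of $g_{l+1}\cdots g_kb_\mu$ is killed by $e_{i_l}$. On such a component $\dot s_{i_l}$ acts as a divided power of $f_{i_l}$. Since $y_i(t)=\sum_nt^nf_i^{(n)}$, (a) follows from 1.2(a).

**2.4.** For $a\in\mathbf C^m$, $\mu\in X^+$ and $b\in\beta_\mu$ put
$$Z_k(a)=x_{i_1}(a_1)\dot s_{i_1}\cdots x_{i_k}(a_k)\dot s_{i_k},\qquad F_{k,b}(a)=b^*(Z_k(a)b_\mu).$$
Then $F_{k,b}\in\mathbf Z[a_1,\dots,a_k]$.

Using $U^+=x_i(\mathbf C)U^i$ repeatedly, we find for each $n\in U^+$ an $a$ such that $n\dot w_k\in Z_k(a)U^+$ for all $k$. Every $a$ arises in this way, from $n=Z_m(a)\dot w^{-1}$. For such a pair, $F_{k,b}(a)=b^*(nb_{w_k\mu})$. Therefore the $F_{k,b}$ satisfy exactly the same linear relations as the forms $u\mapsto b^*(ub_{w_k\mu})$ on $\mathbf U^+$. From 1.2(c) we obtain:

(a) *The distinct nonzero polynomials among the $F_{k,b}$ (for all $k,\mu,b$) are linearly independent.*

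We show:

(b) *Assume that $w\in W^J$. The homomorphism $\operatorname{res}:R\to\mathbf Q[a_1,\dots,a_m]$, $b^*\mapsto F_{m,b}$, is surjective. Every nonzero $F_{k,b}$ is equal to $F_{m,b'}$ for some $b'\in\beta_\lambda$ with $\lambda\in\mathcal M$.*

Take $\lambda\in\mathcal M\cap X_J^{++}$. The roots $\gamma_k=w_{k-1}\alpha_{i_k}$ are positive and distinct, and
$$Z_m(a)b_\lambda=\exp(a_1e_{\gamma_1})\cdots\exp(a_me_{\gamma_m})\,b_{w\lambda}$$
for suitable root vectors $e_{\gamma_k}$. The positive root $-w^{-1}\gamma_k$ is made negative by $w\in W^J$, so it involves some $\alpha_i$ with $i\notin J$. Hence $\langle\gamma_k,w\lambda\rangle<0$, and so $e_{\gamma_k}b_{w\lambda}\ne0$.

It follows that, for some $b$ of weight $w\lambda+\gamma_k$, the polynomial $F_{m,b}$ is a nonzero multiple of $a_k$ plus a polynomial in those $a_l$ for which $\gamma_l$ has smaller height than $\gamma_k$. Induction on the height gives surjectivity. Thus each $F_{k,b}$ is a linear combination of polynomials $\operatorname{res}(b'^*)$, and the second assertion follows from (a).

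**2.5.** We now compare $\sigma_k$ with $Z_k$. Let $q$ be positive of length $k$. For $\nu\in X$ define the Laurent monomial
$$M_{k,\nu}(t)=\prod_{l\in D,\ l\le k}t_l^{\langle\alpha_{i_l},\,s_{i_{l+1}}\cdots s_{i_k}\nu\rangle}.$$
Let $\tau_k\in T$ be given by $\nu(\tau_k)=M_{k,\nu}(t)$ for all $\nu$. We construct inductively Laurent polynomials $A_1,\dots,A_k$ in $t$, with integer coefficients, such that

(a) $\quad\sigma_k(t)\in Z_k(A_1,\dots,A_k)\,\tau_kU^+$.

Each $A_l$ will depend only on $q_1,\dots,q_l$ and on the variables of index $\le l$. For $k=0$ there is nothing to do.

Suppose that (a) holds and $k<m$. Put $i=i_{k+1}$, $\omega=\omega_i$. The element $n=\tau_k^{-1}Z_k(A)^{-1}\sigma_k(t)$ lies in $x_i(p)U^i$, where $p=b_\omega^*(nf_ib_\omega)\in\mathbf Z[t^{\pm1}]$. With $c=M_{k,\alpha_i}$ and $d=cp$ we get, for all $u\in\mathbf C$,

(b) $\quad\sigma_k(t)\,x_i(u)\dot s_i\in Z_{k+1}(A_1,\dots,A_k,cu+d)\,s_i(\tau_k)\,U^+$.

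If $q_{k+1}=s_i$, put $A_{k+1}=d$. If $q_{k+1}=1$, put $A_{k+1}=ct_{k+1}^{-1}+d$. By (b) and 1.1(a), statement (a) holds for $k+1$.

From (a) we deduce, for $b\in\beta_\mu$,

(c) $\quad P_{k,b}=M_{k,\mu}\,F_{k,b}(A_1,\dots,A_k),\qquad P_{k,b_{w_k\mu}}=M_{k,\mu}$.

Moreover, all weights of $\sigma_k(t)b_\mu$ are $\ge w_k\mu$.

**2.6.** Keep the notation of 2.5(b), and put $v=v_k$, $M=M_{k,s_i\omega}$. The following identities hold in $\mathbf Z[t^{\pm1},u]$. They are the part of the chamber ansatz of [MR] that we need.

(a) *If $vs_i>v$, then $M\,F_{k+1,b_{v\omega}}(A_1,\dots,A_k,cu+d)=u$.*

(b) *If $vs_i<v$, then $M\,F_{k+1,b_{vs_i\omega}}(A_1,\dots,A_k,cu+d)=-1$.*

By 2.5(b), the left hand sides are coefficients of the vector
$$\sigma_k(t)x_i(u)\dot s_ib_\omega=u\,\sigma_k(t)b_\omega+\sigma_k(t)\dot s_ib_\omega.$$
We apply 2.2(a). In case (a) we have $vs_i\omega<v\omega$, so only the first term contributes, and it gives $u$. In case (b) we have $vs_i\omega>v\omega$, so only the second term contributes. With $v'=vs_i$, its contribution is $\dot v\dot s_ib_\omega=\dot v'\dot s_i^2b_\omega=-b_{v'\omega}$.

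## 3. The cells

**3.1.** Choose a reduced expression for each $w\in W^J$. For $v\le w$ let $q$ be the positive sequence of length $m=|w|$ with $v_m=v$. Then $|D|=|w|-|v|$. We abbreviate $P_b=P_{m,b}$.

By 2.3(a), $f\mapsto f(\sigma_m(t))$ is a homomorphism $R_+\to\mathbf N[t]$. Evaluating at a point of $K^D$ gives a homomorphism $R_+\to K^!$ with finite nonempty supports. This defines
$$\theta_{v,w}:K^D\to\mathcal P_{\mathcal M}(K).$$
We shall prove that these maps are injective and that their images partition $\mathcal P_{\mathcal M}(K)$.

**3.2.** Let $\Lambda$ be a nonzero commutative $\mathbf Q$-algebra, and let $L\subset\Lambda^\times$ be a subgroup closed under addition. We show:

(a) *Let $a\in\Lambda^m$ satisfy $F_{k,b}(a)\in L\cup\{0\}$ for all $k,b$. Then there are a positive sequence $q$ of length $m$ and $t\in L^D$ such that $a_l=A_l(t)$ for all $l$.*

Suppose that $k<m$, and that $q_1,\dots,q_k$ and the corresponding $t_l\in L$ have been found, with $a_l=A_l(t)$ for $l\le k$. The identities in 2.6 can be specialized in $\Lambda$. The monomials $c$ and $M$ then take values in $L$. So there is a unique $u\in\Lambda$ with $a_{k+1}=cu+d$.

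If $v_ks_{i_{k+1}}<v_k$, then 2.6(b) gives $-1\in L\cup\{0\}$, which is impossible as in 2.1(b). Hence $v_ks_{i_{k+1}}>v_k$, and 2.6(a) gives $u\in L\cup\{0\}$. If $u=0$, take $q_{k+1}=s_{i_{k+1}}$. If $u\in L$, take $q_{k+1}=1$ and $t_{k+1}=u^{-1}$. In both cases the longer sequence is positive and $a_{k+1}=A_{k+1}(t)$. This proves (a).

**3.3.** We show:

(a) *Every point of $\mathcal P_{\mathcal M}(K)$ lies in the image of some $\theta_{v,w}$.*

Represent the point by $\chi$. Apply 2.1 to $R_+\subset R$ and $\chi$, obtaining $\pi,\Lambda,L,r$.

We first find $w$. The ring $\Lambda$ is nonzero and countable, so its quotient by a maximal ideal embeds in $\mathbf C$. Let $p:R\to\mathbf C$ be the resulting homomorphism. Since $\pi(b^*)$ is zero when $\chi(b^*)=\circ$ and is a unit otherwise, we have $p(b^*)\ne0$ exactly when $\chi(b^*)\ne\circ$. The vectors $\eta_\lambda=\sum_{b\in\beta_\lambda}p(b^*)b$ satisfy the hypothesis of 1.2(d). Hence there is $w\in W^J$ such that, for all $\lambda\in\mathcal M$,

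(b) $\quad\chi(b^*_{w\lambda})\ne\circ$, and $\chi(b^*)=\circ$ for all $b\in\beta_\lambda$ outside $\mathbf U^+b_{w\lambda}$.

Define a ring homomorphism $\pi':R\to\Lambda$ by $\pi'(f)=\pi(f)/\pi(b_{w\lambda}^*)$ for $f$ of degree $\lambda$. We claim that $\pi'$ vanishes on the kernel of $\operatorname{res}$.

Let $\operatorname{res}(f)=0$. Both $\operatorname{res}$ and $\pi'$ send each $b^*_{w\mu}$ to $1$. After multiplying the homogeneous components of $f$ by such elements, we may therefore assume that $f$ is homogeneous, of degree $\lambda$ say. As a linear form on $V_\lambda$, $f$ then vanishes on $U^+b_{w\lambda}$, hence on $\mathbf U^+b_{w\lambda}$. By 1.2(c), $f$ is a combination of the $b^*$ with $b\notin\mathbf U^+b_{w\lambda}$. So $\pi(f)=0$ by (b), and the claim holds.

By 2.4(b) there is now $a\in\Lambda^m$ with $\pi'(f)=\operatorname{res}(f)(a)$ for all $f\in R$. Again by 2.4(b), each $F_{k,b}(a)$ is zero or of the form $\pi'(b'^*)$, so it lies in $L\cup\{0\}$. Let $q,t$ be as in 3.2(a). From 2.5(c) we get
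$$\pi(b^*)=z(\lambda)P_b(t)\quad(b\in\beta_\lambda,\ \lambda\in\mathcal M),\qquad z(\lambda)=\pi(b^*_{w\lambda})\,M_{m,\lambda}(t)^{-1}.$$
Here $z\in\operatorname{Hom}(\mathcal M,L)$. Since $P_b$ has coefficients in $\mathbf N$, applying $r$ gives $\chi(b^*)=r(z(\lambda))P_b(r(t))$. This proves (a).

**3.4.** We show:

(a) *The point $\theta_{v,w}(t)$ determines $w$, $v$ and $t$. For fixed $v,w$, each $t_k$ is a Laurent monomial in its coordinates.*

Let $\chi$ represent the point. For $\lambda\in\mathcal M\cap X_J^{++}$, the lowest weight in the support of $\chi$ is $w\lambda$, by 2.5. This determines $w\in W^J$.

For every $k$ and $b\in\beta_\mu$ with $F_{k,b}\ne0$, choose once and for all $b'\in\beta_\lambda$ as in 2.4(b), and put
$$\chi_{k,b}=\chi(b'^*)/\chi(b_{w\lambda}^*).$$
If $F_{k,b}=0$, put $\chi_{k,b}=\circ$. By 2.5(c) we have $M_{m,\lambda}^{-1}P_{m,b'}=M_{k,\mu}^{-1}P_{k,b}$ in $\mathbf N[t^{\pm1}]$. Evaluating in $K^!$ gives

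(b) $\quad\chi_{k,b}=M_{k,\mu}(t)^{-1}P_{k,b}(t)$.

Suppose that $q_1,\dots,q_{k-1}$ are known. Take $\omega=\omega_{i_k}$ and $b=b_{v_{k-1}\omega}$. By (b) and 2.2(a),
$$\chi_{k,b}=\circ\ \text{ if }q_k=s_{i_k},\qquad\chi_{k,b}=M_{k,\omega}(t)^{-1}\ \text{ if }q_k=1.$$
This determines $q_k$. When $q_k=1$, the monomial $M_{k,\omega}$ is $t_k$ times a Laurent monomial in the earlier variables. Induction on $k$ proves (a).

**3.5.** Let $\mathcal P^J_{v,w}(K)$ be the image of $\theta_{v,w}$ for $\mathcal M=X_J$. It remains to check that this subset does not depend on the reduced expression.

The description of $w$ in 3.4 does not involve it. By 2.4, the condition $F_{m,b}=F_{m,b'}$ is an equality of two linear forms on $\mathbf U^+$ which depend only on $w,b,b'$. So the elements $\chi_{m,b}$ can be defined without reference to a reduced expression. By 3.4(b) and 2.2(a), $v\rho$ is the highest of the weights of those $b\in\beta_\rho$ for which $\chi_{m,b}\ne\circ$. This characterizes $v$, and Theorem 0.2 is proved.

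Since the parametrizations are the same for both choices of $\mathcal M$, and commute with homomorphisms of semifields, we obtain:

(a) *For $\lambda\in X_J^{++}$, restriction is a bijection $\mathcal P^J(K)\to\mathcal P_{\mathbf N\lambda}(K)$.*

(b) *$\mathcal P^J(\{1\})$ is the set of pairs $v\le w$ with $w\in W^J$, and the $\mathcal P^J_{v,w}(K)$ are the fibres of $\mathcal P^J(K)\to\mathcal P^J(\{1\})$.*

(c) *A surjection $K'\to K$ of semifields induces a surjection $\mathcal P^J(K')\to\mathcal P^J(K)$.*

(d) *Every point of $\mathcal P^J(K)$ comes by base change from a semifield contained in a field.*

For (d), use the semifield of subtraction-free rational functions in the variables $t_l$. Statement (b) for $J=\emptyset$, together with Theorem 0.2, is what was expected in [L20b, 1.8].

## 4. Extremal coordinates

**4.1.** In this section $J=\emptyset$. Call a linear form $\phi$ on $X\otimes\mathbf R$ *generic* if it is injective on $X$. Such forms are dense. The *leading term* of a nonzero vector is its nonzero weight component on whose weight $\phi$ is largest. The following is well known (compare [PK]).

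(a) *For $g\in G$ and generic $\phi$ there is a unique $z\in W$ such that, for all $\lambda\in X^+$, the leading term of $gb_\lambda$ is a multiple of $b_{z\lambda}$.*

Indeed, the leading terms satisfy the hypothesis of 1.2(d). So they are multiples of vectors $nb_{z\lambda}$, and they are weight vectors.

We say that $\phi$ *selects* $z$. The coefficients of the leading terms of $gb_\lambda$, for the various generic $\phi$, are its *vertex coefficients*. Let $\Delta_\lambda(g)$ be the convex hull of the weights of $gb_\lambda$. Comparing support functions and using (a), we get $\Delta_{\lambda+\mu}(g)=\Delta_\lambda(g)+\Delta_\mu(g)$.

**Proposition 4.2.** *In the setup of 3.1, let $t\in\mathbf R_{>0}^D$. Let $\Phi\subset\mathbf R_{>0}$ be a subsemifield containing the vertex coefficients of $\sigma_m(t)b_{\omega_j}$ for all $j\in I$. Then all $t_l$ belong to $\Phi$.*

The proof is by induction on $m$ and occupies 4.3–4.5. The case $m=0$ is empty.

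**4.3.** Let $m\ge1$, $i=i_m$, $\omega=\omega_i$, $g=\sigma_{m-1}(t)$ and $h=gy_i(1)$. Put
$$\eta=\sigma_m(t)b_\omega,\qquad\eta'=gb_\omega,\qquad\eta''=g\dot s_ib_\omega.$$
Both possible values of $q_m$ give positive sequences, so these three vectors have nonnegative coordinates by 2.3(a). If $q_m=1$, then $\eta=\eta'+t_m\eta''$, and we put $\kappa=t_m$. Otherwise $\eta=\eta''$, and we put $\kappa=1$.

In either case the support of $hb_\omega=\eta'+\eta''$ is the union of the supports of $\eta$ and $\eta'$. For $j\ne i$ we have $hb_{\omega_j}=gb_{\omega_j}=\sigma_m(t)b_{\omega_j}$.

Let $\nu=-\sum_{j\ne i}\langle\alpha_j,\alpha_i\rangle\omega_j$. The highest weight vector $b_\omega\wedge f_ib_\omega$ defines an embedding $\iota:V_\nu\to\bigwedge^2V_\omega$. It shifts weights by the $W$-fixed element $2\omega-\alpha_i-\nu$. We have

(a) $\quad\eta'\wedge\eta=\kappa\,\iota(hb_\nu)$.

This is the mechanism behind the determinantal identity [FZ, Theorem 1.17].

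Write $\Delta_\lambda=\Delta_\lambda(h)$. Let $Y\subset W$ be the set of elements selected, for $h$, by generic forms. The vertices of $\Delta_\rho$ are the $z\rho$ with $z\in Y$. For $z\in Y$ put
$$p_z=b^*_{z\omega}(\eta),\qquad p'_z=b^*_{z\omega}(\eta'),\qquad N_z=b_{z\nu}^*(hb_\nu).$$
The numbers $p_z,p'_z$ are nonnegative and not both zero. If $p_z\ne0$, it is a vertex coefficient of $\eta$, so it lies in $\Phi$. Also $N_z\in\Phi$, since it is a product of vertex coefficients of the $hb_{\omega_j}$ with $j\ne i$. If $\phi$ selects $z$, then by (a) the leading term of $\eta'\wedge\eta$ is

(b) $\quad\kappa N_z\,\dot z(b_\omega\wedge\dot s_ib_\omega)=\pm\kappa N_z\,b_{z\omega}\wedge b_{zs_i\omega}$.

The sign is $+$ when $zs_i>z$.

**4.4.** Let $\operatorname{ht}$ be the linear form with $\operatorname{ht}(\alpha_j)=1$ and $\operatorname{ht}(\omega_j)=0$ for all $j$. We show:

(a) *Let $z\rho,y\rho$ be the ends of an edge of $\Delta_\rho$, with $\operatorname{ht}(y\rho)<\operatorname{ht}(z\rho)$. Then $\epsilon=p'_zp_y-p'_yp_z$ is equal to $0$ or to $\kappa N_z$.*

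Assume that $\epsilon\ne0$. Then $z\omega\ne y\omega$, and $\epsilon$ is the coefficient of $b_{z\omega}\wedge b_{y\omega}$ in $\eta'\wedge\eta$.

Let $\psi$ be a linear form whose maximum on $\Delta_\rho$ is attained exactly on the given edge. It is a limit of generic forms selecting $z$, and also a limit of generic forms selecting $y$. Hence its maximum on $\Delta_\omega$ is attained at both $z\omega$ and $y\omega$. By 4.3(b), its maximum on the weights of $\eta'\wedge\eta$ is attained at $2z\omega-z\alpha_i$.

All weights of $\eta'\wedge\eta$ lie in $2\Delta_\omega$, and $z\omega+y\omega$ is one of them. It follows that $z\omega-\frac12z\alpha_i$ lies, together with $z\omega$, on the face of $\Delta_\omega$ where $\psi$ is maximal. Since $\Delta_\rho=\Delta_\omega+\Delta_{\rho-\omega}$, this face lies on a line parallel to our edge. Therefore $\rho-z^{-1}y\rho\in\mathbf R\alpha_i$.

For any $u\in W$, the element $\rho-u\rho$ is the sum of the $|u|$ positive roots made negative by $u^{-1}$. Hence $y=zs_i$. The root $z\alpha_i=z\rho-y\rho$ has positive height, so $zs_i>z$. Now 4.3(b) gives $\epsilon=\kappa N_z$. This proves (a).

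Next we show:

(b) *If $z\in Y$ and $p_z\ne0$, then $p'_z\in\kappa\Phi\cup\{0\}$.*

We use induction on $\operatorname{ht}(z\rho)$. By 2.5, $w\rho$ is the unique lowest vertex of $\Delta_\rho$. We have $p'_w=0$, since the weights of $\eta'$ are $\ge w_{m-1}\omega>w\omega$.

If $z\ne w$, there is an edge from $z\rho$ to a vertex $y\rho$ of smaller height. If $p_y$ were $0$, we would have $p'_y>0$ and $\epsilon=-p'_yp_z<0$, contrary to (a). So $p_y\in\Phi$, and the induction hypothesis applies to $y$. Now (b) follows from (a) and the formula $p'_z=(p'_yp_z+\epsilon)/p_y$.

**4.5.** Let $\phi$ be generic, selecting $z\in Y$. Let $c\in\Phi$ and $c'>0$ be the coefficients of the leading terms of $\eta$ and $\eta'$.

If these two terms have the same weight, that weight is $z\omega$. Then $c=p_z$ and $c'=p'_z$, so $c'\in\kappa\Phi$ by 4.4(b). If they have different weights, their exterior product is the leading term of $\eta'\wedge\eta$. Then 4.3(b) and positivity give $cc'=\kappa N_z$, and again $c'\in\kappa\Phi$.

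Thus all vertex coefficients of $\eta'$ lie in $\kappa\Phi$. One of them equals $1$, by 2.2(a). Hence $\kappa\in\Phi$, and $\Phi$ contains the vertex coefficients of $gb_{\omega_j}$ for every $j\in I$. The induction hypothesis for $g=\sigma_{m-1}(t)$ completes the proof of Proposition 4.2.

**4.6.** We now prove Theorem 0.3. Apply Proposition 4.2 with the $t_l$ algebraically independent over $\mathbf Q$. Take for $\Phi$ the semifield generated by the nonzero $P_b(t)$, where $b$ runs over the extremal vectors of the fundamental representations. We obtain identities in $\mathbf N[t]$ of the form

(a) $\quad t_lE_l=E'_l\qquad(l\in D)$,

where $E_l,E'_l$ are nonempty sums of products of these nonzero $P_b$. The identities remain true for $t\in K^D$, where $E_l$ takes its value in $K$.

Suppose that the extremal coordinates of a point $\chi$ in each $V_{\omega_j}$ are given up to a scalar. The highest and lowest weights at which they differ from $\circ$ are $v\omega_j$ and $w\omega_j$. This determines the cell $(v,w)$. For extremal $b\in\beta_{\omega_j}$ we then know $P_b(t)=\chi(b^*)/\chi(b^*_{v\omega_j})$. By (a) we know $t$. This proves the first assertion.

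Let $\lambda$ be regular. Applying 1.3(a) to $\lambda=\omega_j+(\lambda-\omega_j)$, we see that the image of $\chi$ in ${}^\lambda P(K)$ determines its image in each ${}^{\omega_j}P(K)$. So $\mathcal P^\emptyset(K)\to{}^\lambda P(K)$ is injective.

The flag manifold of [BH] is the subset of ${}^\lambda P(K)$ obtained by base change from semifields contained in fields. For those semifields it agrees with $\mathcal P^\emptyset$ [BH, 1.3, 1.5]. By 3.5(d) it is the image of $\mathcal P^\emptyset(K)$. In finite type, $\mathcal B(\mathbf Z)$ is the union of the images of the maps $t\mapsto(P_b(t))_{b\in\beta_\lambda}$ [L20a, 3.9]. By 3.3(a) it is the image of $\mathcal P^\emptyset(\mathbf Z)$. Theorem 0.3 follows.

We have not used the injectivity statement [L20a, 3.7]. Its proof appeals to the injectivity of the action of $y_i(k)$ on vectors over $K^!$, which can fail when addition is not cancellative. For $SL_2$ and $K=\mathbf Z$, that action is $(a,b)\mapsto(a,\min(a+k,b))$. The argument above gives an independent proof of the statement.

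## 5. Equations in one representation

**5.1.** In this section the hypotheses are those of Theorem 0.4, and $\mathcal M=\mathbf N\lambda$. Let $w$ be the longest element of $W^J$ and let $v=1$. We show:

(a) *For this cell, each $t_k$ is a subtraction-free rational expression in the nonzero $P_b$ with $b\in\beta_\lambda$.*

Suppose that $J=\emptyset$. Since $v=1$, we have $P_{b_\mu}=1$ for all $\mu$. So for $b\in\beta_{\omega_j}$, the polynomial $P_b=P_bP_{b_{\lambda-\omega_j}}$ is an $\mathbf N$-combination of the $P_{b'}$ with $b'\in\beta_\lambda$. Now use 4.6(a).

Suppose that all $\lambda_i\ge n_0$. The vector $b_{w\lambda}$ is the lowest weight vector of $V_\lambda$. Its annihilator in $\mathbf U^+$ is the left ideal generated by the $e_i^{1+d_i}$, where $d_i=-\langle\alpha_i,w\lambda\rangle$. We claim that these generators kill every $b_{w_k\omega_j}$. It suffices to check that
$$-\langle\alpha_i,w_k\omega_j\rangle\le d_i.$$
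The left hand side is the coefficient of $\alpha_j$ in $-w_k^{-1}\alpha_i$, so it is at most $n_0$. If it is positive, then $\alpha_i$ is one of the roots $\gamma_l$ of 2.4. In that case $-w^{-1}\alpha_i$ is a positive root involving a simple root outside $J$, so $d_i\ge n_0$. The claim follows.

Consequently each $F_{k,b}$ with $b\in\beta_{\omega_j}$ is a linear combination of the $F_{m,b'}$ with $b'\in\beta_\lambda$. By 2.4(a) it is zero or equal to one of them. So the coordinates used in 3.4 to recover $t$ can be taken in $\beta_\lambda$. This proves (a).

**5.2.** Let $S\subset R_+$ be the semiring generated by the $b^*$ with $b\in\beta_\lambda$. It spans $R$, because the maps $\Gamma$ are injective. We show:

(a) *For each homogeneous $f\in R_+$ there are $E,E'\in S$ with $E\ne0$ and $fE=E'$.*

By 2.3(a) and 5.1(a), such a relation holds after evaluation at $\sigma_m(t)$. We make it homogeneous by inserting powers of $b_\lambda^*$, which equals $1$ at $\sigma_m(t)$. The triangular formulas of 2.5 show that the lines $\mathbf C\sigma_m(t)b_\lambda$ are dense in the open Bruhat cell of the orbit $G\cdot\mathbf Cb_\lambda$. So the relation holds in $R$.

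**5.3.** We show:

(a) *Let $\chi_0:S\to K^!$ be a homomorphism with $\chi_0(b^*)\ne\circ$ for some $b\in\beta_\lambda$. Then $\chi_0$ extends uniquely to a homomorphism $R_+\to K^!$.*

We move the point into the open cell, as in the proof of [L94, 8.17], but with a formal parameter $s$. Choose a product $g(s)$ of elements $x_i(s),y_i(s)$ such that every matrix entry of $g(s)$ in the basis $\beta_\lambda$ is a nonzero element of $\mathbf N[s]$. This is possible by 1.2(a): since $V_\lambda$ is simple, each matrix entry is nonzero for some word in the $e_i,f_i$, and we concatenate these words.

Left translation by $g(s)$ defines a ring homomorphism $\zeta:R\to R[s]$. It sends $R_+$ into $R_+[s]$ and $S$ into $S[s]$. The constant term of $\zeta(f)$ is $f$.

Apply 2.1 to $S\subset R$ and $\chi_0$, obtaining $\pi,\Lambda,L,r$. For each $b\in\beta_\lambda$, the polynomial $\pi\zeta(b^*)$ is nonzero and has coefficients in $L\cup\{0\}$. Polynomials of this kind are closed under sums and products. So $\pi\zeta(E)$ is of this kind for every nonzero $E\in S$.

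Let $fE=E'$ be as in 5.2(a). Write $\zeta(E)=\sum E_ds^d$ and $\zeta(E')=\sum E'_ds^d$. Let $d$ be minimal with $\pi(E_d)\ne0$, or equivalently with $\chi_0(E_d)\ne\circ$. Comparing coefficients of $s^d$ in $\pi\zeta(f)\,\pi\zeta(E)=\pi\zeta(E')$ gives
$$\pi(f)\,\pi(E_d)=\pi(E'_d).$$
Hence $\pi(R_+)\subset L\cup\{0\}$, and $r\pi$ is an extension of $\chi_0$.

For any extension $\chi$, the same comparison in $K^![s]$ gives $\chi(f)\chi_0(E_d)=\chi_0(E'_d)$. This proves uniqueness.

**5.4.** Let $\mathcal E$ be the set of all equations $E=E'$ in variables $\xi_b$ ($b\in\beta_\lambda$) such that $E,E'$ are homogeneous of the same degree, have coefficients in $\mathbf N$, and become equal in $R$ when $\xi_b=b^*$.

A solution of $\mathcal E$ in $K^!$ is the same as a homomorphism $S\to K^!$. If it is not identically $\circ$ on $\beta_\lambda$, its extension to $R_+$ has nonempty support in every degree, as one sees by taking powers. By 5.3(a) and 3.5(a), $\mathcal P^J(K)$ therefore maps bijectively onto the solution set of $\mathcal E$ in ${}^\lambda P(K)$.

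It remains to replace $\mathcal E$ by a finite subset. We use the compactness theorem of first order logic, in the language of semirings with constants $\xi_b$. The semirings of the form $K^!$ are the models of a finite list of axioms. Add to this list the equations $\mathcal E$ and the axiom that some $\xi_b\ne\circ$. We have proved that every model satisfies the following sentence:

*For one of the finitely many pairs $v\le w$ with $w\in W^J$, there exist $z\ne\circ$ and $t_l\ne\circ$ ($l\in D$) such that $\xi_b=zP_b(t)$ for all $b\in\beta_\lambda$.*

By compactness, this sentence already follows when $\mathcal E$ is replaced by a suitable finite subset. Theorem 0.4 is proved.

**5.5.** Some condition on $\lambda$ is necessary when $J\ne\emptyset$. For related phenomena see [BBEG].

Take type $D_4$, with central node $2$, $J=I-\{1\}$ and $\lambda=\omega_1$. Let $\xi_{\pm k}$ ($1\le k\le4$) be the canonical basis coordinates of weights $\pm\varepsilon_k$, in the usual notation. The cone over $G\cdot\mathbf Cb_\lambda$ is the quadric
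$$\xi_1\xi_{-1}+\xi_3\xi_{-3}=\xi_2\xi_{-2}+\xi_4\xi_{-4}.$$
The real vector with $\xi_{\pm1}=\xi_{\pm4}=1$ and all other coordinates $0$ lies on it, so it satisfies every equation in $\mathcal E$.

Suppose that it came from $\mathcal P^J_{v,w}(\mathbf R_{>0})$. Then $v\lambda=\lambda$ and $w=s_1s_2s_3s_4s_2s_1$. Hence $q_1=1$, and 2.3(a) gives $\xi_2\ge t_1\xi_1>0$, a contradiction. So in type $D_4$ the bound $n_0=2$ cannot be replaced by $1$.

## 6. The non-symmetric case

**6.1.** As in [L20a, §5] and [BH], we treat symmetrizable Cartan matrices by folding. Let $\delta$ be a permutation of $I$ preserving $J$ and the Cartan matrix, such that $\langle\alpha_i,\alpha_j\rangle=0$ for distinct $i,j$ in one orbit. The fixed group $W^\delta$ is a Coxeter group, generated by the products of the $s_i$ over the orbits. Denote its length function by $|\cdot|_\delta$.

The permutation $\delta$ induces bijections $\beta_\lambda\to\beta_{\delta\lambda}$ compatible with $\Gamma$, so it acts on $\mathcal P^J(K)$. We take the fixed set $\mathcal P^J(K)^\delta$ as the partial flag manifold of the folded group over $K$. We show:

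(a) *$\mathcal P^J(K)^\delta$ is the disjoint union of the sets $\mathcal P^J_{v,w}(K)^\delta$, where $v\le w$ lie in $W^\delta$ and $w\in W^J$. Each reduced expression of $w$ in $W^\delta$ gives a bijection $K^{|w|_\delta-|v|_\delta}\to\mathcal P^J_{v,w}(K)^\delta$.*

By 3.5, $\delta$ carries $\mathcal P^J_{v,w}(K)$ onto $\mathcal P^J_{\delta v,\delta w}(K)$. So only the cells with $v,w\in W^\delta$ contain fixed points.

Expand a reduced expression of $w$ in $W^\delta$ into a reduced expression in $W$, made of blocks which are $\delta$-orbits. The right descent set of an element of $W^\delta$ is $\delta$-stable, and the reflections within a block commute. The right-to-left rule of 2.2 therefore shows that $D$ is a union of blocks. The other blocks form a reduced expression of $v$ in $W^\delta$, so $D$ consists of $|w|_\delta-|v|_\delta$ blocks.

The factors $g_l$ within one block commute. Hence, under $\theta_{v,w}$, the action of $\delta$ permutes the parameters of each block cyclically. Since $\theta_{v,w}$ is injective, the fixed points correspond to those $t\in K^D$ which are constant on each block. This proves (a).
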